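\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\disc}{disc}

\title{An Elementary Proof of the Discrepancy Bound\\ for Arithmetic Progressions in Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Nikolov showed that the integer points $\Omega$ of a box can be two-colored in randomized polynomial time so that the discrepancy of arithmetic progressions is within a factor $O_d(\sqrt{\log|\Omega|})$ of the lower bound of Fox, Xu, and Zhou. Their proof uses factorization norms and the Gram--Schmidt walk. We give a two-page proof from first principles, whose only analytic input is the Gaussian tail bound. Each point is offered random signs until the Metropolis rule accepts one. The points left uncolored after each round are as sparse as a random set, and this makes the errors of the rounds decay geometrically. In a separate final section, we refine the argument to remove the logarithmic factor, both for boxes and for convex bodies.
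\end{abstract}

\section{Introduction}

Let $\mathcal S$ be a family of subsets of a finite set $\Omega$. For a function $\chi$ on $\Omega$, write $\chi(S):=\sum_{x\in S}\chi(x)$. The discrepancy of $\mathcal S$ is
\[
\disc(\mathcal S):=\min_{\chi:\Omega\to\{-1,1\}}\disc(\mathcal S,\chi),
\qquad\text{where}\qquad
\disc(\mathcal S,\chi):=\max_{S\in\mathcal S}|\chi(S)|.
\]
We write $U\lesssim_d V$ if $U\le C_dV$ for a constant $C_d$ depending only on $d$. Logarithms are natural.

Arithmetic progressions (APs) in $[N]:=\{1,\dots,N\}$ have discrepancy of order $N^{1/4}$. The lower bound is due to Roth~\cite{Roth}. Beck~\cite{Beck} matched it up to logarithmic factors, which Matou\v{s}ek and Spencer~\cite{MS} later removed. In dimension $d$, take $\bN=(N_1,\dots,N_d)$ and $\Omega_\bN:=[N_1]\times\dots\times[N_d]$. Let $\cA_\bN$ consist of the sets $\Omega_\bN\cap\{a+ib:0\le i<\ell\}$ with $a,b\in\Z^d$ and $\ell\ge1$, and put
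\[
f(\bN):=\max_{I\subseteq[d]}\Big(\prod_{i\in I}N_i\Big)^{\frac1{2|I|+2}}.
\]
Following work of Valk\'o~\cite{Valko} on cubes, Fox, Xu, and Zhou~\cite{FXZ} proved that $\disc(\cA_\bN)\gtrsim_d f(\bN)$. They conjectured that this is tight, and proved an upper bound larger by a factor $\log|\Omega_\bN|/\log\log|\Omega_\bN|$. Our purpose is to give a simple proof of the following improvement, the main theorem of Li and Nikolov~\cite{LN}.

\begin{restatable}[APs in Boxes]{theorem}{mainthm}\label{thm:main}
For every $d\ge1$ and all integers $N_1,\dots,N_d>1$,
\[
\disc(\cA_\bN)\lesssim_d\sqrt{\log|\Omega_\bN|}\cdot f(\bN).
\]
Moreover, a randomized algorithm running in time polynomial in $|\Omega_\bN|$ finds a coloring satisfying this bound with probability $1-O(1/|\Omega_\bN|)$.
\end{restatable}

Li and Nikolov first bound the $\gamma_2$ factorization norm of the maximal progressions, treating long and short ones separately as in Matou\v{s}ek, Nikolov, and Talwar~\cite{MNT}. They pass to all progressions by an induction that halves the box, and then apply the Gram--Schmidt walk~\cite{GS}. They also give a shorter, nonconstructive argument, which orders the points lexicographically and applies Banaszczyk's theorem on signed series~\cite{Bana}; see also~\cite[Section~7.5]{BN}. In both arguments, the coloring comes from a substantial vector balancing theorem.

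Partial colorings, with values in $\{-1,0,1\}$, are much easier to find. Liu, Sah, and Sawhney~\cite{LSS} obtained them from a walk that preserves the Gaussian measure. They noted that rerunning the walk on the uncolored points gives a full coloring, but loses a further $\sqrt{\log}$ factor. Aden-Ali~\cite{AA} recently avoided this loss. He uses the Metropolis rule for the walk, runs three copies, and constructs a coupling under which their three increments always sum to $\pm1$. Substituting his theorem for Banaszczyk's makes the second argument of Li and Nikolov constructive, and this is the simplest route to Theorem~\ref{thm:main} that we can assemble from the literature.

We keep the division into long and short progressions, the lexicographic order, and the Metropolis step from these works. We need no coupling, nor any other general theorem that produces full colorings. The new observation is that, for progressions, \emph{rerunning the walk loses nothing}. Every step colors its point with constant probability, whatever has happened before, so the uncolored points thin out in all progressions at once. Each round can therefore treat more progressions as short, and fewer as long, than the previous round, and the errors form a geometric series. The complete proof is in Sections~\ref{sec:background} and~\ref{sec:upper}.

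The method also gives more. For a convex body $K\subseteq\R^d$, let $\cA_K$ be the family of APs in $K\cap\Z^d$, and define, as in~\cite{LN},
\[
f(K)^2:=\inf\{s>0:|\Z^d\cap s^{-1}(K-K)|\le s\}.
\]
Li and Nikolov proved a nonconstructive analogue of Theorem~\ref{thm:main} for $\cA_K$, and showed that some translate of $K$ has discrepancy $\gtrsim_d f(K)$. In Section~\ref{sec:convex}, which is not needed for Theorem~\ref{thm:main}, we change the measure preserved by the walk and obtain the tight bound conjectured for boxes in~\cite{FXZ,LN}. To our knowledge this bound is new.

\begin{restatable}[Tight Bound]{theorem}{tightthm}\label{thm:tight}
We have $\disc(\cA_\bN)\lesssim_d f(\bN)$ for every box, and $\disc(\cA_K)\lesssim_d f(K)$ for every convex body $K\subseteq\R^d$. For fixed $d$, given the list of integer points, a randomized polynomial time algorithm finds such a coloring with high probability.
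\end{restatable}

\section{Background}\label{sec:background}

We will use the fact that a centered Gaussian $g$ of variance at most $m$ satisfies $\Pr(|g|>u)\le2e^{-u^2/(2m)}$. Everything else needed for Theorem~\ref{thm:main} is proved below.

\subsection{Metropolis Steps}

Let $\pi$ be a probability density on $\R^k$, and let $v\in\R^k$. A \emph{Metropolis step along $v$}~\cite{Met} moves a state $z$ with $\pi(z)>0$ to $z+\delta v$, where $\delta\in\{-1,0,1\}$ is drawn with
\[
\Pr(\delta=\varepsilon)=\frac12\min\Big\{1,\frac{\pi(z+\varepsilon v)}{\pi(z)}\Big\}
\qquad\text{for }\varepsilon\in\{-1,1\}.
\]

\begin{lemma}\label{lem:step}
If $z$ has density $\pi$, then so does $z+\delta v$. Moreover, from every state $z$,
\[
\Pr(\delta\ne0)\ge\tfrac12\min\{1,\sqrt\rho\},
\qquad\text{where}\qquad
\rho:=\frac{\pi(z+v)\,\pi(z-v)}{\pi(z)^2}.
\]
For the standard Gaussian density, $\rho=e^{-\|v\|_2^2}$ for all $z$.
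\end{lemma}
\begin{proof}
The mass moving from $z$ to $z+v$ and the mass moving from $z+v$ to $z$ both have density $\frac12\min\{\pi(z),\pi(z+v)\}$, so $\pi$ is preserved. The larger of the two ratios $\pi(z\pm v)/\pi(z)$ is at least their geometric mean $\sqrt\rho$. The last claim is the parallelogram law.
\end{proof}

\subsection{Lines and Sparse Sets}

Write $\Omega:=\Omega_\bN$, $n:=|\Omega|$, and $s:=f(\bN)^2\ge1$. By the definition of $f$, we have $\prod_{i\in I}N_i\le s^{|I|+1}$ for all $I\subseteq[d]$. In particular, $n\le s^{d+1}$.

By convexity, every nonempty $A\in\cA_\bN$ is itself a progression contained in $\Omega$. It is determined by its endpoints and its size, so there are at most $n^3$ such sets. The \emph{length} of $A$ is $|A|-1$. A \emph{line} is a set $\Omega\cap(x+\Z b)$, with $x,b\in\Z^d$, that has at least two points. There are at most $n$ lines through each point. A progression of positive length consists of consecutive points of a line, and the lexicographic order, being translation invariant, is monotone along every line.

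The next lemma is a variant of a count in~\cite{FXZ}. We leave out the difference $b=0$, so that the bound keeps decreasing as $t$ grows.

\begin{lemma}\label{lem:count}
For every $t>0$, each point of $\Omega$ lies on at most $3^ds\max\{s/t,(s/t)^d\}$ lines of length at least $t$.
\end{lemma}
\begin{proof}
Such a line is determined by its difference $b\ne0$, which satisfies $|b_i|\le N_i/t$ for all $i$. The number of these $b$ with support $I\ne\emptyset$ is at most $\prod_{i\in I}(2N_i/t)\le2^{|I|}s\,(s/t)^{|I|}$. Sum over $I$, using $\sum_I2^{|I|}\le3^d$.
\end{proof}

Call a random set $X\subseteq\Omega$ \emph{$p$-sparse} if $\Pr(T\subseteq X)\le p^{|T|}$ for all $T\subseteq\Omega$. For such an $X$, any fixed $A\subseteq\Omega$, and any positive integer $k\ge8p|A|$, the union bound gives the standard estimate
\begin{equation}\label{eq:sparse}
\Pr(|A\cap X|\ge k)\le\binom{|A|}{k}p^k\le\Big(\frac{ep|A|}{k}\Big)^k\le e^{-k}.
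\end{equation}

\section{Discrepancy Upper Bound}\label{sec:upper}

We recall the statement to be proved.

\mainthm*

The algorithm repeatedly sweeps through the uncolored points. Suppose that they form a $p$-sparse set, and call a progression long if its length is at least $s/\sqrt p$. Then each point lies on $O_d(s\sqrt p)$ long lines, and each short progression is expected to contain $O(s\sqrt p)$ uncolored points. In Section~\ref{sec:sweep} we show that one sweep has an error of about this variance on progressions of both kinds. In Section~\ref{sec:repeat} we add up the errors.

\subsection{One Sweep}\label{sec:sweep}

\begin{lemma}\label{lem:sweep}
Let $X$ be $p$-sparse, where $0<p\le1$, and let $m:=\lceil6\cdot3^ds\sqrt p+6\log n\rceil$. With $|X|$ Metropolis steps we can sample $\chi:\Omega\to\{-1,0,1\}$, vanishing outside $X$, such that
\begin{enumerate}
\item[(i)] the set $\{x\in X:\chi(x)=0\}$ is $(5p/6)$-sparse;
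\item[(ii)] with probability at least $1-5n^{-3}$, every $A\in\cA_\bN$ satisfies $|\chi(A)|\le7\sqrt{m\log n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t:=s/\sqrt p$, and let $\cL$ be the set of lines of length at least $t$. By Lemma~\ref{lem:count}, each point lies on at most $3^ds\sqrt p\le m$ of them. We work in the Euclidean space with one basis vector $e_x$ for each point $x\in\Omega$ and one basis vector $e_L$ for each $L\in\cL$. Put
\[
v_x:=e_x+\frac1{\sqrt m}\sum_{L\in\cL:\,x\in L}e_L,
\qquad\text{so that}\qquad\|v_x\|_2^2\le2.
\]
Draw a standard Gaussian vector $z$, independently of $X$, and go through $\Omega$ in lexicographic order. At each $x\in X$, update $z$ by a Metropolis step along $v_x$ for the standard Gaussian density, and set $\chi(x):=\delta$.

By Lemma~\ref{lem:step}, each $x\in X$ receives a nonzero color with probability at least $1/(2e)>1/6$, conditionally on $X$ and the entire past. So all the points of a fixed set $T$ lie in $X$ and receive color $0$ with probability at most $p^{|T|}(5/6)^{|T|}$. This proves (i).

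For (ii), Lemma~\ref{lem:step} shows that, conditionally on $X$, the vector $z$ is standard Gaussian at every moment of the sweep. Fix a progression $A$.
\begin{itemize}
\item If $A$ has length at least $t$, then it consists of consecutive points of some $L\in\cL$. Thus $\chi(A)$ is the change in $\sqrt m\,z_L$ from just before the first point of $A$ to just after the last.
\item Otherwise $|A|\le2t$, so $8p|A|\le16s\sqrt p\le m$. By~\eqref{eq:sparse}, we have $|A\cap X|\le m$ except with probability $n^{-6}$. Here $\chi(A)$ is the change in $\sum_{x\in A\cap X}z_x$ over the whole sweep.
\end{itemize}
In both cases, conditionally on any $X$ outside an event of probability at most $n^{-6}$, the sum $\chi(A)$ is a difference of two centered Gaussians, possibly dependent, of variance at most $m$. Each exceeds $\sqrt{12m\log n}$ in absolute value with probability at most $2n^{-6}$. Hence $\Pr(|\chi(A)|>7\sqrt{m\log n})\le5n^{-6}$, and (ii) follows by a union bound over $A$.
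\end{proof}

\subsection{Upper Bound via Repeated Sweeps}\label{sec:repeat}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_0:=\Omega$, which is $1$-sparse, and let $R:=\lceil12\log n\rceil$. For $r=0,\dots,R-1$, apply Lemma~\ref{lem:sweep} to $X_r$ with $p=(5/6)^r$. Call the result $\chi_r$, and put $X_{r+1}:=\{x\in X_r:\chi_r(x)=0\}$. By (i), each $X_r$ is indeed $(5/6)^r$-sparse. In particular, $\Pr(X_R\ne\emptyset)\le n(5/6)^R\le1/n$.

So, with probability at least $1-1/n-5Rn^{-3}$, the sum $\chi:=\sum_r\chi_r$ takes values in $\{-1,1\}$ and (ii) holds in every round. In that case,
\[
\disc(\cA_\bN,\chi)
\lesssim_d\sum_{r<R}\Big((5/6)^{r/4}\sqrt{s\log n}+\log n\Big)
\lesssim_d\sqrt{s\log n}+\log^2n
\lesssim_d\sqrt{s\log n},
\]
where the last step uses $\log n\le(d+1)\log s$. Since $\sqrt s=f(\bN)$, this is the required bound.

The algorithm takes at most $nR$ steps, in dimension at most $n+n^2$. The step probabilities $\frac12\min\{1,\exp(\mp\langle z,v_x\rangle-\|v_x\|_2^2/2)\}$ are Lipschitz in the exponent, so $O(\log n)$ bits of precision per number determine them to within $n^{-3}$. Working to this precision takes polynomial time and changes the output with probability $O(1/n)$.
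\end{proof}

\section{Convex Sets and the Tight Bound}\label{sec:convex}

The proof of Theorem~\ref{thm:main} is complete. We now turn to its refinement.

\tightthm*

\subsection{Lines in a Convex Set}

Apart from convexity, the shape of $\Omega$ matters only through Lemma~\ref{lem:count}, which extends as follows.

\begin{lemma}\label{lem:convex}
The conclusion of Lemma~\ref{lem:count} holds for $\Omega=K\cap\Z^d$ and any $s>f(K)^2$.
\end{lemma}
\begin{proof}
Let $D:=K-K$, so that $|\Z^d\cap D/s|\le s$. The difference of a line of length at least $t$ is a nonzero integer point of $D/t$, and we count these points.

If $t\ge s$, let $k:=\lfloor t/s\rfloor$. A ray from the origin containing $j$ nonzero integer points of $D/t$ contains at least $kj$ nonzero integer points of $D/s$. So the count is at most $s/k\le2s^2/t$.

If $t<s$, let $k:=\lceil2s/t\rceil\le3s/t$. Whenever $b,b'\in\Z^d\cap D/t$ are congruent modulo $k$, we have $(b-b')/k\in\Z^d\cap D/s$. So each of the $k^d$ residue classes contributes at most $s$ points.
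\end{proof}

From now on, $\Omega$ is the set of integer points of a box or a convex body, $n:=|\Omega|$, and $s$ is the least positive integer for which the conclusion of Lemma~\ref{lem:count} holds. Since $f\ge1$, any coloring proves Theorem~\ref{thm:tight} when $n$ is bounded in terms of $d$, so we assume that $n$ is large. Then $s\le n$, and $s$ can be computed from $\Omega$ by testing the integers $t\le n$. Lemmas~\ref{lem:count} and~\ref{lem:convex} give $s\le2f^2$, so our goal is discrepancy $O_d(\sqrt s)$. Each point other than $x$ is adjacent to $x$ on some line, so the case $t=1$ gives $n\lesssim_d s^{d+1}$. In particular, the argument of Section~\ref{sec:upper} already applies to convex bodies.

\subsection{Tight Upper Bound}

The logarithm in Section~\ref{sec:upper} came from Gaussian tails. To avoid it, we round the sum of $z$ along each line to a multiple of a parameter $\Delta$, and run the walk conditioned on the rounded values. This is a smooth version of the rounding in the partial coloring method~\cite{Beck,MS}. Walks confined to bounded regions were used for vector balancing by Smirnov and Vershynin~\cite{SV} and by Altschuler and Tikhomirov~\cite{AT}.

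We need two standard facts. The first is that the largest number $\tau$ of divisors of an integer in $[n]$ is $n^{o(1)}$~\cite[Theorem~315]{HW}. The second is Finner's form of H\"older's inequality~\cite{Finner}: if finitely many variables $F_i\ge0$ are functions of a family of independent random variables, each of which is an argument of at most $\tau$ of the $F_i$, then $\E\prod_iF_i\le\prod_i(\E F_i^\tau)^{1/\tau}$. We use it to derive a tail bound of the type studied in~\cite{GLSS}.

To define the rounding, put
\[
\kappa:=40(d+1),\qquad h(u):=\max\{0,4-9u^2\}^3,\qquad
\psi(u):=\frac{h(u)}{\big(\sum_{j\in\Z}h(u-j)^\kappa\big)^{1/\kappa}}.
\]
The function $\psi:\R\to[0,1]$ is twice continuously differentiable, vanishes outside $(-\frac23,\frac23)$, equals $1$ on $[-\frac13,\frac13]$, and satisfies $\sum_{j\in\Z}\psi(u-j)^\kappa=1$. By Taylor's theorem, there is a constant $C=C(d)>0$ such that
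\begin{equation}\label{eq:taylor}
\psi(u+\eta)\psi(u-\eta)\ge\psi(u)^2-C\eta^2\qquad\text{for all }u,\eta\in\R.
\end{equation}

Fix $0<p\le1$ and a set $X\subseteq\Omega$ satisfying
\begin{equation}\label{eq:thin}
|L\cap X|\le8(p|L|+\log n)\qquad\text{for every line }L.
\end{equation}
Define $\Delta>0$ by $\Delta^2:=M(s\sqrt p+\sqrt s)$, where $M=M(d)\ge2048$ will be chosen below. Note that $\Delta\ge s^{1/4}\gtrsim_d n^{1/(4d+4)}$. Draw a standard Gaussian $z\in\R^X$, and write $z(L):=\sum_{x\in L\cap X}z_x$. Given $z$, draw an integer $y_L$ independently for each line $L$, giving the value $y_L$ probability $\psi_L^\kappa$, where
\[
\psi_L:=\psi\big(z(L)/\Delta-y_L\big).
\]
Conditionally on $y=(y_L)$, the vector $z$ has density $\pi_y(z)\propto e^{-\|z\|_2^2/2}\prod_L\psi_L^\kappa$. Now keep $y$ fixed and sweep through $X$ in lexicographic order. At each $x$, take a Metropolis step along $e_x$ for $\pi_y$, and set $\chi(x):=\delta$. Set $\chi:=0$ outside $X$. By Lemma~\ref{lem:step}, the joint law of $(z,y)$ is the same at every moment.

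Let $c:=\frac12(e2^\kappa)^{-1/2}$, and call a state $(z,y)$ \emph{bad for $x$} if a step along $e_x$ from it has $\Pr(\delta\ne0)<c$.

\begin{lemma}\label{lem:tight}
For a suitable $M=M(d)$, the sweep almost surely gives $|\chi(A)|\le2\Delta$ for every progression $A$, and each $x\in X$ is visited in a state that is bad for it with probability $O_d(n^{-4})$.
\end{lemma}
\begin{proof}
Every $\psi_L$ stays positive, so $z(L)$ stays within $2\Delta/3$ of $\Delta y_L$. If $A$ consists of consecutive points of $L$, then $\chi(A)$ is the change in $z(L)$ between two moments. This proves the first claim, since singletons are trivial.

For the second claim, fix $x\in X$. We may compute with the initial $(z,y)$. All sums and products over $L$ below range over the lines through $x$. Put $\xi_L:=\psi_L^{-2}$ if $|z(L)|>\Delta/4$, put $\xi_L:=0$ otherwise, and let $S:=\sum_L\xi_L$. If $|z(L)|\le\Delta/4$, then $y_L=0$, and $\psi_L$ equals $1$ at both $z$ and $z\pm e_x$, because $\Delta\ge12$. For the other lines we use~\eqref{eq:taylor}. Whenever $S\le\Delta^2/(2C)$, the ratio in Lemma~\ref{lem:step} therefore satisfies
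\[
\rho\ge e^{-1}\prod_L\Big(1-\frac{C\xi_L}{\Delta^2}\Big)^\kappa
\ge e^{-1}\Big(1-\frac{CS}{\Delta^2}\Big)^\kappa\ge e^{-1}2^{-\kappa},
\]
and the state is not bad. It remains to bound $\Pr(S>\Delta^2/(2C))$. Since $\Pr(|z_x|>\Delta/8)\lesssim_d n^{-4}$, we condition for the rest of the proof on a value of $z_x$ with $|z_x|\le\Delta/8$.

\emph{The mean of $S$.} Given $z$, at most two values of $y_L$ are possible, and each has probability equal to the corresponding $\psi_L^\kappa$. Hence
\begin{equation}\label{eq:round}
\E[\psi_L^{-2}\mid z]\le2,\qquad\Pr(\psi_L^{-2}>\Delta\mid z)\le2\Delta^{-\kappa/2}\lesssim_d n^{-5}.
\end{equation}
By the first of these bounds,
\[
\E\xi_L\le2\Pr\big(|z(L)-z_x|>\Delta/8\big)\le4\exp\Big(-\frac{\Delta^2}{128|L\cap X|}\Big).
\]
Let $t:=s/\sqrt p$. By the choice of $s$, there are $O_d(s\sqrt p)$ lines through $x$ of length at least $t$. For each integer $j\ge0$, there are $O_d(2^{jd}s\sqrt p)$ of length in $[2^{-j-1}t,2^{-j}t)$. A line of the latter kind has $|L|\le2^{1-j}t$, so~\eqref{eq:thin} gives $|L\cap X|\le16\cdot2^{-j}s\sqrt p+8\log n$. As $M\ge2048$, it follows that $\Delta^2/(128|L\cap X|)\ge\min\{2^j,\sqrt s/\log n\}$. Thus
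\[
\E S\lesssim_d s\sqrt p\,\Big(1+\sum_{j\ge0}2^{jd}e^{-2^j}\Big)+ne^{-\sqrt s/\log n}\lesssim_d s\sqrt p+1.
\]
The implied constants do not depend on $M$, so we can choose $M$ to make $\E S\le\Delta^2/(8C)$.

\emph{The tail of $S$.} Let $S':=\sum_L\min\{\xi_L,\Delta\}$. By~\eqref{eq:round}, $\Pr(S\ne S')\lesssim_d n^{-4}$. Each $\xi_L$ is a function of the coordinates $z_w$ with $w\in(L\cap X)\setminus\{x\}$ and of an independent variable used only to draw $y_L$. A line through $x$ and $w\ne x$ has difference $\pm(w-x)/k$, where $k$ divides the greatest common divisor $g$ of the coordinates of $w-x$. The segment from $x$ to $w$ contains $g+1$ points of $\Omega$, so $g<n$, and there are at most $\tau$ such lines. Finner's inequality and the bound $e^u\le1+2u$ on $[0,1]$ now give
\[
\E e^{S'/(\tau\Delta)}\le\prod_L\Big(1+\frac{2\,\E\xi_L}{\Delta}\Big)^{1/\tau}\le e^{\Delta/(4C\tau)}.
\]
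By Markov's inequality, $\Pr(S'>\Delta^2/(2C))\le e^{-\Delta/(4C\tau)}$. This is $O_d(n^{-4})$, since $\tau=n^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Starting from $X_0:=\Omega$, run $R:=\lceil2c^{-1}\log n\rceil$ of these sweeps, with sweep $r$ applied to the set $X_r$ of uncolored points and to $p=(1-c)^r$. Abort if $X_r$ violates~\eqref{eq:thin}, or if a point is visited in a state that is bad for it. After an abort, define all later sets $X_r$ to be empty.

Every step that is taken colors its point with conditional probability at least $c$. So $X_r$ is $(1-c)^r$-sparse, as in Lemma~\ref{lem:sweep}(i). By~\eqref{eq:sparse} and a union bound over the at most $n^2$ lines, $X_r$ violates~\eqref{eq:thin} with probability at most $n^{-6}$. By Lemma~\ref{lem:tight}, each sweep meets a bad state with probability $O_d(n^{-3})$. Finally, $\Pr(X_R\ne\emptyset)\le n(1-c)^R\le1/n$. With probability $1-O_d(1/n)$, we therefore color all of $\Omega$ without aborting, and the discrepancy is at most
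\[
\sum_{r<R}2\sqrt M\,\Big((1-c)^{r/4}\sqrt s+s^{1/4}\Big)\lesssim_d\sqrt s+s^{1/4}\log n\lesssim_d\sqrt s.
\]

The normalizing constant of $\pi_y$ cancels from the step probabilities, leaving an explicit product of $O_d(n)$ factors. By~\eqref{eq:round} and the Gaussian tail bound, with probability $1-O_d(1/n)$ every denominator $\psi_L$ that we meet is at least $\Delta^{-1/2}$, and every $|z_x|$ is at most $\Delta$. Polynomially many bits of precision then suffice, and the algorithm runs in polynomial time.
\end{proof}

\end{document}
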